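\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CZO}{\mathrm{CZO}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Off-diagonal estimates for bi-parameter commutators]
{A short proof of the off-diagonal estimates for bi-parameter commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

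\begin{document}

\begin{abstract}
We give a short proof of Oikari's upper and lower bounds for
$$
[b,T]\colon L^{p_1}L^{p_2}\to L^{q_1}L^{q_2},\qquad p_i,q_i\in(1,\infty),
$$
where $T$ is a non-degenerate bi-parameter Calder\'on--Zygmund operator and $b$ is
complex-valued. The lower bounds come from one testing inequality and the upper bounds
from one choice of weight. The argument also supplies the missing lower bound in the
case $p_1>q_1$, $p_2>q_2$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

For a non-degenerate Calder\'on--Zygmund operator $T$ on $\R^n$, the boundedness of
$[b,T]f=bTf-T(bf)$ from $L^p$ to $L^q$ is understood for all $p,q\in(1,\infty)$. The
condition is $b\in\mathrm{BMO}$ when $p=q$, which goes back to Coifman, Rochberg and
Weiss \cite{CRW}. It is H\"older continuity when $p<q$, by Janson \cite{Jan}. When $p>q$,
Hyt\"onen \cite{Hyt} showed that it is membership in $L^r$ modulo constants, where
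$1/r=1/q-1/p$.

On the product space $\R^d=\R^{d_1}\times\R^{d_2}$ each parameter can be in any of these
three regimes. The diagonal is governed by little bmo, see Holmes, Petermichl and Wick
\cite{HPW} and Li, Martikainen and Vuorinen \cite{LMV}. All nine cases were treated by
Oikari \cite{Oik}, following the work \cite{AHLMO} on bi-commutators. We reprove his main
theorem in the following slightly stronger form.

\begin{thm}\label{thm:main}
Let $T$ be a non-degenerate bi-parameter Calder\'on--Zygmund operator, let
$p_i,q_i\in(1,\infty)$, and put
$$
\sigma_i=\frac1{p_i}-\frac1{q_i};\qquad
\alpha_i=d_i\sigma_i\ \text{ if }p_i<q_i;\qquad
\frac1{r_i}=-\sigma_i\ \text{ if }p_i\ge q_i .
$$
Let $b\colon\R^d\to\C$ belong to $L^s_{\loc}$ for some $s>1$. Then
$N=\|[b,T]\|_{L^{p_1}_{x_1}L^{p_2}_{x_2}\to L^{q_1}_{x_1}L^{q_2}_{x_2}}$ satisfies
\begin{center}\small
\renewcommand{\arraystretch}{1.45}
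\begin{tabular}{c|c|c|c}
 & $p_1<q_1$ & $p_1=q_1$ & $p_1>q_1$\\ \hline
$p_2<q_2$ & $b$ constant, & $b=\beta(x_2)$, & $b$ constant,\\
 & $N=0$ & $N\sim\|\beta\|_{\dot C^{0,\alpha_2}}$ & $N=0$\\ \hline
$p_2=q_2$ & $b=\beta(x_1)$, & $N\sim\|b\|_{\bmo}$
 & $N\gtrsim\inf_c\|b-c\|_{L^\infty_{x_2}L^{r_1}_{x_1}}$,\\
 & $N\sim\|\beta\|_{\dot C^{0,\alpha_1}}$ &
 & $N\lesssim\inf_c\|b-c\|_{L^{r_1}_{x_1}L^\infty_{x_2}}$\\ \hline
$p_2>q_2$ & $b$ constant, & $N\sim\inf_c\|b-c\|_{L^\infty_{x_1}L^{r_2}_{x_2}}$
 & $N\sim\inf_c\|b-c\|_{L^{r_1}_{x_1}L^{r_2}_{x_2}}$\\
 & $N=0$ & &
\end{tabular}
\end{center}
The infima are over $c\in\C$. Where an entry prescribes the form of $b$, we have
$N=\infty$ unless $b$ has that form almost everywhere.
\end{thm}

For symbols that are only locally integrable, see Remark \ref{rem:L1}. The lower bound
in the bottom right corner is left open in \cite{Oik}, except when $p_1=p_2$ and
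$q_1=q_2$, and we have not found it elsewhere. In the case $p_1>q_1$, $p_2=q_2$ our two
bounds are those of \cite{Oik}, and we do not close the gap between them.

The lower bounds in \cite{Oik} use a twice iterated approximate weak factorization. When
some $p_i>q_i$, this is applied to every piece of a stopping time decomposition of a dual
function, and the accumulated errors are absorbed. Here a triangle inequality produces
one pair of test functions for each rectangle, and no error term is left over. Replacing
factorization by a direct comparison of the kernel with a constant is also the idea of the
recent work of Li and Li \cite{LL}, which is the closest precedent for Lemma
\ref{lem:test}. Their proofs, which cover iterated commutators and bi-commutators,
proceed by cases and absorption; for $[b,T]$ we need neither. The passage from one
rectangle to many by random signs is taken from \cite{Hyt,Oik}.

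The longest upper bound in \cite{Oik} is the case $p_1=q_1$, $p_2<q_2$. It is proved
through the dyadic representation theorem, with separate arguments for shifts, partial
paraproducts and full paraproducts. We instead majorize the test functions by $A_1$
weights $F$ and $G$ and use the $A_2$ weight $G/F$, as in the usual proof of Rubio de
Francia's extrapolation theorem \cite{RdF,CMP}. Applied to slices of $F$ and $G$, this
reduces both H\"older cases to the one-parameter $A_2$ estimate and the fractional
integral. The same weight gives the remaining upper bounds. No commutator estimate is
quoted.

\subsection{Singular integrals}
A Calder\'on--Zygmund operator (CZO) $S$ on $\R^n$ is an $L^2$ bounded operator with a
standard kernel, and $\|S\|_{\CZO}$ is the sum of its $L^2$ norm and its kernel constant.
Let $\Sigma_i$ be the span of the indicators of cubes of $\R^{d_i}$, and let $\Sigma$ be
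the span of $\Sigma_1\otimes\Sigma_2$. Bi-parameter CZOs are understood as in \cite{Oik},
that is, in the sense of Martikainen \cite{Mar} or, equivalently by Grau de la Herr\'an
\cite{Gra}, of Journ\'e \cite{Jou}. Such an operator $T$ is bounded on $L^s(\R^d)$ for
$1<s<\infty$ and has the following kernel representations, in which
$f=f_1\otimes f_2$, $g=g_1\otimes g_2$, $f_i,g_i\in\Sigma_i$ and $\{i,j\}=\{1,2\}$.

If $f_j$ and $g_j$ have disjoint supports, then
\begin{equation}\label{eq:partial}
\ave{Tf,g}=\iint\ave{K_i(x_j,y_j)f_i,g_i}f_j(y_j)g_j(x_j)\ud y_j\ud x_j,
\end{equation}
where $K_i(x_j,y_j)$ is a CZO on $\R^{d_i}$ that depends continuously on $x_j\ne y_j$ and
satisfies $\|K_i(x_j,y_j)\|_{\CZO}\lesssim|x_j-y_j|^{-d_j}$.

If the supports are disjoint in both parameters, then
$\ave{Tf,g}=\iint K(x,y)f(y)g(x)\ud y\ud x$, where
$$
|K(x,y)|\lesssim|x_1-y_1|^{-d_1}|x_2-y_2|^{-d_2}.
$$
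Moreover, for some $\delta>0$, moving one of $x_i,y_i$ by a distance
$t\le|x_i-y_i|/2$ changes $K(x,y)$ by at most $(t/|x_i-y_i|)^\delta$ times this size
bound. We call $T$ \emph{non-degenerate} if for all $x\in\R^d$ and $\rho_1,\rho_2>0$ there
is a point $y$ with
$$
|x_1-y_1|>\rho_1,\qquad |x_2-y_2|>\rho_2,\qquad
|K(x,y)|\gtrsim\rho_1^{-d_1}\rho_2^{-d_2}.
$$

\subsection{Basic notation}
The letters $I$ and $J$ denote cubes of $\R^{d_1}$ and $\R^{d_2}$, a rectangle is a set
$R=I\times J$, and $CR$ is its concentric dilate. We write $\ave{b}_R$ for the average,
$\osc(b;R)=\ave{|b-\ave{b}_R|}_R$, and $\|b\|_{\bmo}=\sup_R\osc(b;R)$. The partial
average over $I$ is $b_I(x_2)=\ave{b(\cdot,x_2)}_I$. For $\vec p=(p_1,p_2)$ we abbreviate
the norm of $L^{p_1}_{x_1}L^{p_2}_{x_2}$, in which $x_2$ is integrated first, by
$\|\cdot\|_{\vec p}$, and we put $\vec p\,'=(p_1',p_2')$. The uncentred maximal operator in
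the variable $x_i$ is $M_i$. Note that $\ave{|h|}_R\le M_1M_2h$ on $R$. Implicit constants
may depend on $T$, the dimensions and the exponents.

Pairings are bilinear. For bounded compactly supported functions, $f,g\in L^\infty_c$, set
$$
\ave{[b,T]f,g}=\ave{Tf,bg}-\ave{T(bf),g}.
$$
Then $N\in[0,\infty]$ is the best constant in
$|\ave{[b,T]f,g}|\le N\|f\|_{\vec p}\|g\|_{\vec q\,'}$. If $f$ and $g$ are supported in
rectangles that are at a positive distance in both parameters, then approximation by
functions of $\Sigma$ gives
\begin{equation}\label{eq:off}
\ave{[b,T]f,g}=\iint(b(x)-b(y))K(x,y)f(y)g(x)\ud y\ud x.
\end{equation}

\begin{rem}\label{rem:L1}
The lower bounds are proved for any $b\in L^1_{\loc}$ and any bilinear form on
$L^\infty_c$ that satisfies \eqref{eq:off}, and they use no other property of the
commutator. The hypothesis of each upper bound already implies that $b\in L^s_{\loc}$ for
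some $s>1$. So this assumption serves only to define $[b,T]$.
\end{rem}

\subsection{Classical results}
Let $[w]_{A_2}=\sup\ave{w}\ave{w^{-1}}$, where the supremum is over cubes in one parameter
and over rectangles in two. We use the following facts.
\begin{enumerate}
\item[(A)] If $S$ is a one-parameter or a bi-parameter CZO, then
$$
|\ave{Sf,g}|\le C\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})},\qquad f,g\in L^2,
$$
where $C$ depends only on the constants of $S$ and on an upper bound for $[w]_{A_2}$. In
one parameter see \cite{Graf}; there $C$ is proportional to $\|S\|_{\CZO}$ by homogeneity.
In two parameters this is due to R.~Fefferman \cite{Fef87,Fef88}, see also \cite{HPW}.
\item[(B)] The operators $M_1$ and $M_2$ are bounded on $L^{p_1}_{x_1}L^{p_2}_{x_2}$ for
$p_i\in(1,\infty)$. For $M_1$ this is the Fefferman--Stein inequality \cite{FS71}, see
also \cite{Bag}.
\item[(C)] If $[w]_{A_2}\lesssim1$ and $\|b\|_{\bmo}\le1$, then there are uniform
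constants $s>1$ and $\gamma>0$ such that, for all rectangles,
$$
\ave{w^{\pm s}}_R^{1/s}\lesssim\ave{w^{\pm1}}_R,\qquad
\ave{e^{\gamma|b-\ave{b}_R|}}_R\lesssim1.
$$
These are the reverse H\"older and John--Nirenberg inequalities \cite{Graf}. A dilation of
$x_1$ turns $R$ into a cube and preserves both hypotheses.
\item[(D)] For $\alpha>0$ we have
$\|\beta\|_{\dot C^{0,\alpha}}\lesssim\sup_Q\ell(Q)^{-\alpha}\osc(\beta;Q)$, the supremum
being over cubes \cite{Mey}. For $\alpha>1$ either side is finite only for constants.
\item[(E)] The fractional integral $\mathsf I_\alpha h=|\cdot|^{\alpha-n}*h$ maps
$L^p(\R^n)$ to $L^q(\R^n)$ if $1<p<q<\infty$ and $\alpha=n(1/p-1/q)$ \cite{Graf}.
\end{enumerate}
The bi-parameter case of (A) is needed only for the upper bounds with $p_1\ge q_1$ and
$p_2\ge q_2$. It replaces the mixed norm bounds for $T$ and the diagonal commutator bound,
both of which are quoted in \cite{Oik}.

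\section{Test functions and weights in the bi-parameter setting}

We prepare one tool for the lower bounds and one for the upper bounds.

\begin{lem}\label{lem:test}
There is a constant $C$ such that for every rectangle $R$ there are functions with
$|f_R|\le1_{CR}$, $|g_R|\le1_R$ and
$$
\int_R|b-\ave{b}_R|\lesssim\ave{[b,T]f_R,g_R}.
$$
\end{lem}

\begin{proof}
Let $x^0$ be the centre of $R=I\times J$ and let $A$ be large. Non-degeneracy with
$\rho_1=A\ell(I)$ and $\rho_2=A\ell(J)$ gives a point $y^0$ such that $\kappa=K(x^0,y^0)$
satisfies $|\kappa|\gtrsim A^{-d}|R|^{-1}$. By the size estimate,
$|x_i^0-y_i^0|\sim\rho_i$. Let $\wt R$ be the translate of $R$ centred at $y^0$. Moving the
four variables to the centres one at a time gives
$|K(x,y)-\kappa|\lesssim A^{-\delta}A^{-d}|R|^{-1}$ on $R\times\wt R$. We fix $A$,
independently of $R$, so large that
$$
|K(x,y)-\kappa|\le|\kappa|/6,\qquad x\in R,\ y\in\wt R.
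$$
Then $\wt R\subset CR$. Put
$$
D=\int_R\int_{\wt R}|b(x)-b(y)|\ud y\ud x,\quad
U=|R|\int_R|b-\ave{b}_{\wt R}|,\quad
V=|R|\int_{\wt R}|b-\ave{b}_R|.
$$
The inequality
$$
|b(x)-b(y)|\le|b(x)-\ave{b}_{\wt R}|+|\ave{b}_{\wt R}-\ave{b}_R|+|\ave{b}_R-b(y)|
$$
gives $D\le2U+V$, so that $\max(U,V)\ge D/3$. Both $U$ and $V$ have the form
$$
\iint(b(x)-b(y))f(y)g(x)\ud y\ud x,\qquad |f|\le1_{\wt R},\quad |g|\le1_R:
$$
for $U$ take $f=1_{\wt R}$ and a suitable unimodular $g$ on $R$, and for $V$ take $g=1_R$
and a suitable unimodular $f$ on $\wt R$. With the pair that gives the larger value,
\eqref{eq:off} yields
$$
|\ave{[b,T]f,g}|\ge|\kappa|\Big(\frac D3-\frac D6\Big)\gtrsim\frac D{|R|}
\ge\int_R|b-\ave{b}_{\wt R}|\ge\frac12\int_R|b-\ave{b}_R|.
$$
Multiplying $g$ by a unimodular constant makes the pairing non-negative.
\end{proof}

\begin{prop}\label{prop:test}
If $N<\infty$, then for all sequences of rectangles $R_j$ and numbers
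$\lambda_j,\mu_j\ge0$,
\begin{equation}\label{eq:test}
\sum_j\lambda_j\mu_j\int_{R_j}|b-\ave{b}_{R_j}|
\lesssim N\Big\|\sum_j\lambda_j1_{R_j}\Big\|_{\vec p}\,
\Big\|\sum_j\mu_j1_{R_j}\Big\|_{\vec q\,'}.
\end{equation}
In particular,
\begin{equation}\label{eq:osc}
\osc(b;I\times J)\lesssim N|I|^{\sigma_1}|J|^{\sigma_2}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to treat finite sums. Let $\varepsilon_j$ be independent random signs. By Lemma
\ref{lem:test}, the left side of \eqref{eq:test} is at most a constant times
$$
\mathbb E\Big\langle[b,T]\sum_j\varepsilon_j\lambda_jf_{R_j},
\sum_j\varepsilon_j\mu_jg_{R_j}\Big\rangle
\le N\Big\|\sum_j\lambda_j1_{CR_j}\Big\|_{\vec p}\,
\Big\|\sum_j\mu_j1_{R_j}\Big\|_{\vec q\,'}.
$$
Since $\int_{CR}h\le C^d\int_RM_1M_2h$ for $h\ge0$, duality and (B) allow us to replace
$CR_j$ by $R_j$. The case of a single rectangle is \eqref{eq:osc}.
\end{proof}

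\begin{lem}\label{lem:weight}
For non-zero $f,g\in L^\infty_c$ there are bounded positive functions $F\ge|f|$ and
$G\ge|g|$ with $\|F\|_{\vec p}\le2\|f\|_{\vec p}$ and
$\|G\|_{\vec q\,'}\le2\|g\|_{\vec q\,'}$, such that each of the weights
$$
G/F,\qquad G(\cdot,x_2)/F(\cdot,y_2),\qquad G(x_1,\cdot)/F(y_1,\cdot)
$$
has $A_2$ constant $\lesssim1$, uniformly in $f$, $g$ and the frozen variables.
\end{lem}

\begin{proof}
We use Rubio de Francia's iteration. Let $M=M_1+M_2$, let $B\ge2$ bound its norm in (B),
and put $F=\sum_{k\ge0}(2B)^{-k}M^k|f|$. Then $F$ is bounded and positive, $F\ge|f|$,
$\|F\|_{\vec p}\le2\|f\|_{\vec p}$, and $M_iF\le2BF$ for $i=1,2$. Hence
$\ave{F}_R\lesssim\inf_RF$ for all rectangles, and the same holds for the slices of $F$ on
cubes. Construct $G$ in the same way from $g$ and $\vec q\,'$. Then
$$
\ave{G/F}_R\ave{F/G}_R\lesssim
\frac{\ave{G}_R}{\ave{F}_R}\cdot\frac{\ave{F}_R}{\ave{G}_R}=1,
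$$
and likewise for the slices.
\end{proof}

For $w=G/F$ we have $|f|^2w\le FG$ and $|g|^2w^{-1}\le FG$, and therefore
\begin{equation}\label{eq:FG}
\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}\le\int FG.
\end{equation}
The same inequality holds for any slice of $f,F$ paired with any parallel slice of $g,G$.
When $\vec p=\vec q$, the right side is at most $4\|f\|_{\vec p}\|g\|_{\vec p\,'}$, and so
(A) gives
\begin{equation}\label{eq:mixed}
\|Tf\|_{\vec p}+\|T^*f\|_{\vec p}\lesssim\|f\|_{\vec p},\qquad
f\in L^\infty_c,\quad \vec p\in(1,\infty)^2.
\end{equation}

\section{Upper and lower bounds}

We now prove Theorem \ref{thm:main}, apart from the two H\"older upper bounds, which are
in Section \ref{sec:holder}. In the lower bounds we may assume that $N<\infty$. We will
twice use the following consequence of \eqref{eq:osc}: for $I\subset I'$,
\begin{equation}\label{eq:compare}
|\ave{b_I-b_{I'}}_J|\le\frac{|I'|}{|I|}\osc(b;I'\times J)\lesssim_{I,I'}N|J|^{\sigma_2}.
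\end{equation}

\subsection{The case $p_1=q_1$, $p_2=q_2$}
Here we use the Cauchy integral trick of \cite{CRW}; see \cite{BMMST} for its general form.

\begin{prop}
If $\vec p=\vec q$, then $N\sim\|b\|_{\bmo}$.
\end{prop}

\begin{proof}
The lower bound is \eqref{eq:osc}. For the upper bound let $\|b\|_{\bmo}=1$, take
$f,g\in L^\infty_c$ and $w=G/F$ as in Lemma \ref{lem:weight}, and let $s,\gamma$ be as in
(C). For $|z|<\gamma/(2s')$ put $w_z=|e^{zb}|^2w$. By H\"older's inequality and (C),
$$
\ave{w_z^{\pm1}}_R\lesssim|e^{z\ave{b}_R}|^{\pm2}\ave{w^{\pm1}}_R,
$$
so $[w_z]_{A_2}\lesssim1$. By (C), the maps $z\mapsto e^{-zb}f$ and $z\mapsto e^{zb}g$ are
holomorphic from this disc to $L^2$. Thus $\Phi(z)=\ave{T(e^{-zb}f),e^{zb}g}$ is
holomorphic, with $\Phi'(0)=\ave{[b,T]f,g}$. Now (A) for $w_z$ and \eqref{eq:FG} give
$$
|\Phi(z)|\lesssim\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}
\lesssim\|f\|_{\vec p}\|g\|_{\vec p\,'},
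$$
and Cauchy's estimate for $\Phi'(0)$ finishes the proof.
\end{proof}

\subsection{The five cases in which $p_1<q_1$ or $p_2<q_2$}
As in \cite{Oik}, these lower bounds are read off from \eqref{eq:osc}.

\begin{prop}
Let $p_2<q_2$ and $N<\infty$. Then $b=\beta(x_2)$ almost everywhere. If $p_1\ne q_1$, then
$\beta$ is constant, and if $p_1=q_1$, then $\|\beta\|_{\dot C^{0,\alpha_2}}\lesssim N$. The
same holds with the parameters interchanged.
\end{prop}

\begin{proof}
Since $\sigma_2>0$, shrinking $J$ to a point in \eqref{eq:compare} gives $b_I=b_{I'}$
almost everywhere. Any two cubes lie in a third, so $\beta=b_I$ does not depend on $I$. The
function $b-\beta(x_2)$ has zero integral over every rectangle, and hence vanishes. Now
\eqref{eq:osc} says that $\osc(\beta;J)\lesssim N|I|^{\sigma_1}\ell(J)^{\alpha_2}$ for all
$I$ and $J$. If $\sigma_1\ne0$, the infimum over $I$ is zero. If $\sigma_1=0$, apply (D).
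We have used only \eqref{eq:osc}, which is symmetric in the parameters.
\end{proof}

Constants commute with $T$, so the three constant entries of the table are proved.

\subsection{The three cases in which $p_1\ge q_1$, $p_2\ge q_2$ and $\vec p\ne\vec q$}
Let $\vec r=(r_1,r_2)$. For every $c\in\C$, H\"older's inequality and \eqref{eq:mixed} give
$$
|\ave{[b,T]f,g}|\le\|Tf\|_{\vec p}\|(b-c)g\|_{\vec p\,'}
+\|(b-c)f\|_{\vec q}\|T^*g\|_{\vec q\,'}
\lesssim\|b-c\|_{\vec r}\|f\|_{\vec p}\|g\|_{\vec q\,'}.
$$
These are the three upper bounds.

For the lower bounds we need a one-parameter lemma. It is a form of the description of
$L^r$ by oscillations in \cite{Hyt} and \cite[Proposition 3.2]{AHLMO}, and a relative of the
sharp function theorem of Fefferman and Stein (compare \cite{HLS}). We prove it directly
from the Calder\'on--Zygmund decomposition.

\begin{lem}\label{lem:CZ}
Let $1<q<p<\infty$, $1/r=1/q-1/p$ and $\beta\in L^1_{\loc}(\R^n)$. Put
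$$
\Theta(\beta)=\sup\sum_j\lambda_j\mu_j\int_{Q_j}|\beta-\ave{\beta}_{Q_j}|,
$$
where the supremum is over sequences of cubes $Q_j$ and numbers $\lambda_j,\mu_j\ge0$ with
$\|\sum_j\lambda_j1_{Q_j}\|_p\le1$ and $\|\sum_j\mu_j1_{Q_j}\|_{q'}\le1$. Then
$\|\beta-\ave{\beta}_P\|_{L^r(P)}\lesssim\Theta(\beta)$ for every cube $P$.
\end{lem}

\begin{proof}
Let $u=\beta-\ave{\beta}_P$ and $t_k=(2^n+1)^k\ave{|u|}_P$ for $k\ge0$. We may assume that
$t_0>0$. Let $\mathcal Q_k$ consist of the maximal dyadic subcubes $Q$ of $P$ with
$\ave{|u|}_Q\ge t_k$, and let $\Omega_k$ be their union. Then $\mathcal Q_0=\{P\}$, the sets
$\Omega_k$ decrease to a null set, $|u|\le t_k$ almost everywhere on $P\setminus\Omega_k$,
and $\ave{|u|}_Q\le2^nt_k$ for $Q\in\mathcal Q_k$. Consequently
$$
O_k:=\sum_{Q\in\mathcal Q_k}\int_Q|u-\ave{u}_Q|
\ge\int_{\Omega_{k+1}}(|u|-2^nt_k)\ge(t_{k+1}-2^nt_k)|\Omega_{k+1}|=t_k|\Omega_{k+1}|,
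$$
and also $O_0=t_0|\Omega_0|$. Let $S_m=\sum_{k\le m}t_k^r|\Omega_k|\in(0,\infty)$. Since
$r/p+r/q'=r-1$, the definition of $\Theta$ gives
$$
S_m\lesssim\sum_{k\le m}t_k^{r-1}O_k
\le\Theta(\beta)\Big\|\sum_{k\le m}t_k^{r/p}1_{\Omega_k}\Big\|_p
\Big\|\sum_{k\le m}t_k^{r/q'}1_{\Omega_k}\Big\|_{q'}
\lesssim\Theta(\beta)S_m^{1/p+1/q'}.
$$
The last step holds because a geometric sum is comparable to its largest term. As
$1/p+1/q'=1-1/r$, we get $S_m\lesssim\Theta(\beta)^r$ for all $m$, and so
$$
\int_P|u|^r\le\sum_{k\ge0}t_{k+1}^r|\Omega_k\setminus\Omega_{k+1}|
\lesssim\Theta(\beta)^r.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:super}
Let $N<\infty$. If $p_1\ge q_1$ and $p_2>q_2$, then
$\|b-c\|_{L^{r_1}_{x_1}L^{r_2}_{x_2}}\lesssim N$ for some $c\in\C$. If $p_1>q_1$ and
$p_2=q_2$, then $\|b-c\|_{L^\infty_{x_2}L^{r_1}_{x_1}}\lesssim N$ for some $c\in\C$.
\end{prop}

\begin{proof}
Let $p_1\ge q_1$ and $p_2>q_2$, so that $\sigma_2<0$. Put $J_k=[-2^k,2^k)^{d_2}$. By
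\eqref{eq:osc},
$$
|\ave{b_I}_{J_k}-\ave{b_I}_{J_{k+1}}|\lesssim\osc(b;I\times J_{k+1})
\lesssim_I N2^{kd_2\sigma_2}.
$$
Hence $c=\lim_k\ave{b_I}_{J_k}$ exists, and by \eqref{eq:compare} it does not depend on
$I$. Lemma \ref{lem:CZ} on $J_k$, with the exponents $p_2,q_2$, and Fatou's lemma give
\begin{equation}\label{eq:slice}
\|b_I-c\|_{r_2}\lesssim\Theta(b_I).
\end{equation}

Let $h=\sum_Ih_I1_I\ge0$ be a finite sum over disjoint cubes, with $\|h\|_{r_1'}\le1$. For
each $I$ choose any family $(Q_{I,j},\lambda_{I,j},\mu_{I,j})_j$ that is admissible in the
definition of $\Theta(b_I)$. Apply \eqref{eq:test} to the rectangles $I\times Q_{I,j}$ with
the coefficients
$$
h_I^{r_1'/p_1}\lambda_{I,j}\qquad\text{and}\qquad h_I^{r_1'/q_1'}\mu_{I,j}.
$$
The cubes $I$ are disjoint, so integrating first in $x_2$ shows that both norms on the right
of \eqref{eq:test} are at most $1$. On the left we have $r_1'/p_1+r_1'/q_1'=1$ and
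$$
|I|\int_Q|b_I-\ave{b_I}_Q|\le\int_{I\times Q}|b-\ave{b}_{I\times Q}|.
$$
Taking the supremum over the families, separately for each $I$, and using \eqref{eq:slice},
we obtain
\begin{equation}\label{eq:dual}
\sum_Ih_I|I|\,\|b_I-c\|_{r_2}\lesssim N.
\end{equation}
By duality, $b_k=\sum_I1_I\otimes b_I$, summed over the dyadic cubes of side length $2^{-k}$,
satisfies $\|b_k-c\|_{\vec r}\lesssim N$. Lebesgue's theorem in $x_1$ gives $b_k\to b$
almost everywhere, and Fatou's lemma proves the first claim.

For the second claim, repeat the argument with the parameters interchanged and with
$h=|J|^{-1}1_J$ for a single cube $J$; here $r_2'=1$. The two functions on the right of
\eqref{eq:test} are then tensor products, so their norms do not depend on the order of
integration. Thus \eqref{eq:dual} becomes
$\|\ave{b(x_1,\cdot)}_J-c\|_{L^{r_1}_{x_1}}\lesssim N$, with $c$ independent of $J$. Let $J$
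shrink to $x_2$ and use Fatou's lemma again.
\end{proof}

\section{Upper bounds for the cases $p_1=q_1$, $p_2<q_2$ and $p_1<q_1$, $p_2=q_2$}
\label{sec:holder}

The kernel formula in the next lemma is obtained in \cite{Oik} from principal value
representations, and is used there for the second of these cases. We prove it by cutting
into small cubes. Together with Lemma \ref{lem:weight}, it then handles both cases.

\begin{lem}\label{lem:kernel}
Let $b=\beta(x_2)$ with $\beta\in\dot C^{0,\alpha}$ and $\alpha>0$. For $f,g\in\Sigma$,
$$
\ave{[b,T]f,g}=\iint(\beta(x_2)-\beta(y_2))
\ave{K_1(x_2,y_2)f(\cdot,y_2),g(\cdot,x_2)}\ud y_2\ud x_2.
$$
The same holds with the parameters interchanged.
\end{lem}

\begin{proof}
Fix $u,v\in\Sigma_1$. In this proof constants may depend on $u$, $v$ and $\beta$. For
compactly supported $\varphi,\psi\in L^2(\R^{d_2})$, let $\Delta(\varphi,\psi)$ be the
difference of the two sides for $f=u\otimes\varphi$ and $g=v\otimes\psi$. By linearity it is
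enough to show that $\Delta=0$.

If $\varphi$ and $\psi$ are supported in the same cube $J$, then
\begin{equation}\label{eq:small}
|\Delta(\varphi,\psi)|\lesssim\ell(J)^\alpha\|\varphi\|_2\|\psi\|_2.
\end{equation}
Indeed, on the left side we subtract from $\beta$ its value at the centre of $J$ and use the
$L^2$ boundedness of $T$. On the right side the kernel is $O(|x_2-y_2|^{\alpha-d_2})$, and
Young's inequality applies.

If $\varphi$ and $\psi$ are supported in two cubes at a positive distance, then
$\Delta(\varphi,\psi)=0$ by \eqref{eq:partial}, which extends to such functions by density.
By the continuity in \eqref{eq:small}, the same is true for two cubes with disjoint
interiors. Therefore, summing over a grid of cubes of side length $\varepsilon$,
$$
|\Delta(\varphi,\psi)|=\Big|\sum_J\Delta(1_J\varphi,1_J\psi)\Big|
\lesssim\varepsilon^\alpha\|\varphi\|_2\|\psi\|_2.
$$
Let $\varepsilon\to0$.
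\end{proof}

\begin{prop}
Let $\{i,j\}=\{1,2\}$, $p_i=q_i$, $p_j<q_j$ and $b=\beta(x_j)$. Then
$N\lesssim\|\beta\|_{\dot C^{0,\alpha_j}}$.
\end{prop}

\begin{proof}
Let $\|\beta\|_{\dot C^{0,\alpha_j}}=1$. Since $b$ is locally bounded, it suffices by
approximation to consider $f,g\in\Sigma$. Take $F$ and $G$ from Lemma \ref{lem:weight}, and
suppose first that $j=2$. We apply the one-parameter case of (A) to $K_1(x_2,y_2)$ with the
weight $G(\cdot,x_2)/F(\cdot,y_2)$. By \eqref{eq:FG} for slices,
$$
|\ave{K_1(x_2,y_2)f(\cdot,y_2),g(\cdot,x_2)}|
\lesssim|x_2-y_2|^{-d_2}\int_{\R^{d_1}}F(x_1,y_2)G(x_1,x_2)\ud x_1.
$$
The symmetric estimate holds for $j=1$. Inserting it into Lemma \ref{lem:kernel}, we get in
either case
$$
|\ave{[b,T]f,g}|\lesssim\int_{\R^d}(\mathsf I_{\alpha_j}F)\,G
\le\|\mathsf I_{\alpha_j}F\|_{\vec q}\,\|G\|_{\vec q\,'},
$$
where $\mathsf I_{\alpha_j}$ acts in the variable $x_j$. Finally,
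$\|\mathsf I_{\alpha_j}F\|_{\vec q}\lesssim\|F\|_{\vec p}$. For $j=2$ this is (E) in the inner
variable. For $j=1$ it is Minkowski's inequality in the inner variable followed by (E) in
the outer one. As $\|F\|_{\vec p}\|G\|_{\vec q\,'}\le4\|f\|_{\vec p}\|g\|_{\vec q\,'}$, the
proposition follows, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
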